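# One successor search per edge: a short proof of Inenaga's theorem on the DAWG of a trie

Claude

*Autonomous unpublished manuscript*

**Abstract.** The directed acyclic word graph (DAWG) of an $n$-node trie over $\sigma$ letters can have $\Theta(\sigma n)$ edges. Inenaga proved that it nevertheless has an $O(n)$-space representation, constructible in $O(n)$ time, in which an edge is followed in $O(\log\sigma)$ time. We give a short proof. If the states are numbered in colexicographic order, following an edge is one successor search in one sorted array, followed by one comparison. The data structure is three integer arrays. The proof is self-contained except for textbook range minimum queries, which are used only to preprocess the input.

## 1. Introduction

We use a word RAM with $\Omega(\log n)$-bit words and count space in words. All bounds are deterministic and worst-case, and logarithms in time bounds are taken to be at least 1.

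**Theorem 1** (Inenaga [7, Theorem 10]). *Given a trie with $n$ nodes over an integer alphabet of size $\sigma=O(n)$, one can build, in $O(n)$ time and working space, an $O(n)$-space representation of its DAWG. Given a state and a letter, the representation returns the target of the corresponding edge, or reports that there is none, in $O(\log\sigma)$ time.*

As in [7], our states are explicit. They are numbered consecutively, the construction gives each its length and suffix link, and a query also tells whether the edge is primary.

### Previous work

The DAWG of a string is due to Blumer et al. [4]. Mohri, Moreno and Weinstein [11] showed that the DAWG of a trie has $O(n)$ states. Inenaga [7] showed that it can have $\Omega(\sigma n)$ edges, and proved Theorem 1.

His proof, the only published one I know, views DAWG edges as Weiner links in the suffix tree of the reversed trie. It builds that tree with Shibuya's algorithm [12] and cuts it into micro trees of size $O(\sigma)$. It stores all links at the micro-tree roots, computing them by a propagation and correction pass. Other links are recovered by a five-case procedure, which uses up to three binary searches, lowest common ancestor (LCA) queries, and five structural facts about Weiner links.

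A second route can be assembled from known tools. The XBW transform of Ferragina et al. [5] tracks the interval of trie nodes at which a pattern ends, using two rank queries per letter. An LCA query then converts the interval into a suffix tree node, as in compressed suffix trees of strings (see [1]). At query time this needs a rank structure, the suffix tree with its intervals, and an LCA structure.

### What is new

The contribution is the proof in Sections 2–4. The states of the DAWG themselves form a trie, and we apply the XBW ordering to *that* trie instead of the input trie. The first element of the resulting interval is then already the target state (Lemma 2). There is no tree decomposition, no LCA computation, and no separate treatment of primary and secondary edges.

| | Inenaga [7] | XBW with LCA | This paper |
|---|---|---|---|
| Kept for queries | suffix tree, micro trees, link tables, per-letter lists, LCA structure | suffix tree, intervals, rank structure, LCA structure | three arrays |
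| One query | up to three searches to find an ancestor, LCA queries, case analysis | two rank queries, one LCA query | one search, one comparison |

As a by-product, a known predecessor structure lowers the query time to $O(\log\log\sigma)$ with the same construction bounds (Section 6).

The ordering idea has a precedent for single strings. Belazzougui and Navarro [2] and Belazzougui et al. [1] use the fact that Weiner links with a common letter respect preorder. They hash the sources of all links, and for a trie there can be $\Theta(\sigma n)$ of these. We store one key per state and never enumerate the edges.

Section 5 proves a known sorting lemma that replaces Shibuya's algorithm, so that none of the work is left inside a citation. A reader who grants the suffix tree, as [7] does, can skip Section 5 and Step 1 of Section 4.

## 2. The DAWG

Let the alphabet be $\{0,\dots,\sigma-1\}$. Identify each trie node with the string spelled from the root to it, so that the trie is a prefix-closed set $P$ of $n$ strings. Let $F$ be the set of suffixes of members of $P$. These are the labels of all downward paths, so $F$ is closed under taking substrings.

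We use the definitions of [7]. A string $X\in F$ is *left-maximal* if $X\in P$, or if $bX,cX\in F$ for two distinct letters $b,c$. For $Y\in F$, let $Y^*$ be the shortest left-maximal string that ends with $Y$. The nodes of the DAWG are the classes of strings with equal $Y^*$. We name each class by its left-maximal member, and call the left-maximal strings *states*. Whenever $Ya\in F$, there is an edge labelled $a$ from $Y^*$ to $(Ya)^*$.

(In [7] an edge with a unique letter is added above the root. The result is again a trie, so that convention is covered.)

We need two facts.

**(A)** *If $Xa$ is a state, so is $X$.*

Indeed, $Xa\in P$ implies $X\in P$, and $bXa,cXa\in F$ implies $bX,cX\in F$.

**(B)** *For $Y\in F$, a state ends with $Y$ if and only if it ends with $Y^*$.*

If $Y$ is not a state, it is a proper suffix of a member of $P$, and there is exactly one letter $b$ with $bY\in F$. Every state ending with $Y$ then ends with $bY$. Repeat this extension until a state is reached. That state is a suffix of every state ending with $Y$, so it is $Y^*$.

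Now let $Y\in F$ and $X=Y^*$. By (A) and (B), the states ending with $Ya$ are exactly the states ending with $Xa$. Also, a string is in $F$ if and only if some state ends with it. So the edges do not depend on the choice of $Y$ in its class, and the transition function is

$$\delta(X,a)=\text{the shortest state that ends with }Xa,$$

undefined if there is no such state.

## 3. The data structure

*Colexicographic (colex) order* compares strings from right to left, a proper suffix being smaller than the whole string. Two properties are immediate:

- The strings ending with $X$ form an interval whose first element is $X$.
- $Ya<Zb$ if and only if $a<b$, or $a=b$ and $Y<Z$.

Number the states in colex order as $\varepsilon=X_0<X_1<\dots<X_{m-1}$. Define $\mathit{last}[i]$ so that the states ending with $X_i$ are

$$X_i,\ X_{i+1},\ \dots,\ X_{\mathit{last}[i]}.$$

By (A), each state $X_j$ with $j\ge1$ is $X_kc$ for a unique index $k$ and letter $c$. Put

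$$\mathit{key}[j]=cm+k,$$

and add the sentinel $\mathit{key}[m]=\sigma m$. By the second property, $\mathit{key}[1..m]$ is strictly increasing.

**Lemma 2.** *Let $j$ be the least index with $\mathit{key}[j]\ge am+i$. If $\mathit{key}[j]\le am+\mathit{last}[i]$, then $\delta(X_i,a)=X_j$. Otherwise $\delta(X_i,a)$ is undefined.*

*Proof.* A state $X_kc$ ends with $X_ia$ if and only if $c=a$ and $i\le k\le \mathit{last}[i]$. Equivalently, its key lies in the range $[am+i,\ am+\mathit{last}[i]]$. The sentinel lies above this range. Hence some state ends with $X_ia$ exactly when $\mathit{key}[j]$ is in the range, and $X_j$ is then the first such state. By (B), the shortest such state is a suffix of all the others, so it is the first. ∎

The edge is *primary*, meaning $X_j=X_ia$, exactly when $\mathit{key}[j]=am+i$.

To find $j$ quickly, cut the key range into $m$ buckets of width $\sigma$. For $0\le t\le m$, let $\mathit{start}[t]$ be the least index whose key is at least $t\sigma$. The whole query algorithm is:

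```
transition(i, a):
    x := a*m + i
    t := floor(x / σ)
    j := least index in [start[t], start[t+1]] with key[j] >= x
    if key[j] <= a*m + last[i] then return j else return "no edge"
```

Since $t\sigma\le x<(t+1)\sigma$, the index $j$ of Lemma 2 lies in the searched range. A bucket holds at most $\sigma$ keys, because the keys are distinct integers. So the range has at most $\sigma+1$ indices, and binary search takes $O(\log\sigma)$ time. The arrays $\mathit{key}$, $\mathit{last}$ and $\mathit{start}$ occupy $O(m)$ words.

**Example.** Let $P$ consist of the prefixes of `ac` and `bca`, with `a`, `b`, `c` standing for 0, 1, 2. There are $m=7$ states.

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $X_i$ | ε | `a` | `bca` | `b` | `c` | `ac` | `bc` |
| $\mathit{last}[i]$ | 6 | 2 | 2 | 3 | 6 | 5 | 6 |
| $\mathit{key}[i]$ | – | 0 | 6 | 7 | 14 | 15 | 17 |

Reading `a` from state `c` asks for the first key in $[4,6]$, and leads to `bca`. Reading `a` from state `ac` asks for a key in $[5,5]$, so there is no edge.

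## 4. Construction

We use two tools. The first is proved in Section 5.

**Lemma 3 (sorting).** *In $O(n)$ time and space one can list $P$ in colex order, $p_1<\dots<p_n$, and compute for each $i\ge2$ the length $h_i$ of the longest common suffix of $p_{i-1}$ and $p_i$.*

The second is folklore, and our use of it is in the spirit of Maaß [10]. A node counts as its own ancestor.

**Lemma 4 (batched ancestors).** *Let a rooted tree with $N$ nodes have integer weights in $[0,N)$ that strictly increase from parent to child. Any $q$ requests of the form "find the ancestor of $v$ of weight $d$", each known to have an answer, can be answered together in $O(N+q)$ time and space.*

*Proof.* Attach each request to its node $v$, and traverse the tree in preorder with an array $A$. At $v$, set $A[\mathrm{weight}(v)]:=v$, and then answer each request $(v,d)$ by $A[d]$. Let $w$ be the correct answer. Every node visited after $w$, up to and including $v$, is a proper descendant of $w$ and so has weight above $d$. Hence $A[d]$ is still $w$. ∎

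Consider the trie of the *reversed* strings of $P$, with children ordered by letter. Its nodes correspond to the strings of $F$, the children of $X$ being the strings $bX\in F$. By definition, the states are its branching nodes together with the members of $P$. Contract all other nodes, each of which has one child, and call the resulting tree $S$.

Thus the nodes of $S$ are the states, the ancestors of $X$ are the states that are suffixes of $X$, and preorder is colex order. The parent pointers of $S$ are the suffix links of the DAWG. Up to an end marker, $S$ is the suffix tree of the reversed trie.

**Step 1: build $S$.** This is the usual construction of a compacted trie from a sorted list. Each node $X$ stores its length and a *witness*, which is a member of $P$ that ends with $X$.

Apply Lemma 3, start with $p_1=\varepsilon$, and insert $p_2,\dots,p_n$ in order. Just before $p_i$ is inserted, the rightmost path ends at $p_{i-1}$, and $p_i$ must leave this path at length $h_i$. Here $h_i<|p_i|$, because a suffix of $p_{i-1}$ cannot come after $p_{i-1}$.

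Walk up from $p_{i-1}$ to the first node of length at most $h_i$. If its length is below $h_i$, subdivide the last edge walked with a node of length $h_i$. Attach $p_i$ as the last child of the node of length $h_i$. The new nodes get the witness $p_i$.

Every node walked past leaves the rightmost path for good, so the total time is $O(n)$. Each insertion creates at most two nodes, so $n\le m<2n$.

**Step 2: number the states.** A depth-first traversal of $S$ gives each state its preorder number $i$. It also gives $\mathit{last}[i]$, the largest number in the subtree of $X_i$.

**Step 3: compute the keys.** Let $X_j=Yc$ be a nonempty state. Its witness has the form $uc$, and the input trie supplies the parent $u$ and the edge label $c$. The string $u\in P$ is a state that ends with $Y$, and $Y$ is a state by (A). So $Y$ is the ancestor of $u$ in $S$ of length $|X_j|-1$.

Lemma 4, with lengths as weights, finds these ancestors for all $j$ in $O(n)$ time. This gives the array $\mathit{key}$. It is already sorted, so one scan gives $\mathit{start}$.

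Each step takes $O(n)$ time and space. With Section 3, this proves Theorem 1. ∎

## 5. Proof of the sorting lemma

This section is not new. The method is the skew algorithm of Kärkkäinen, Sanders and Burkhardt [8]. It was adapted to trees by Ferragina et al. [5], and extended to the lengths $h_i$ by Kimura and Kashima [9]. We use one standard result.

> **Range minima** [3]. An array of $N$ integers can be preprocessed in $O(N)$ time and space so that the minimum of any subarray is returned in $O(1)$ time.

Let $\pi v$ be the parent of a trie node $v$, and let $\lambda(v)$ be the label of the edge into $v$. For the root $r$, put $\pi r=r$ and $\lambda(r)=\bot$, a symbol smaller than every letter. Define the infinite sequence

$$s(v)=\lambda(v)\,\lambda(\pi v)\,\lambda(\pi^2v)\cdots.$$

These sequences are distinct, and their lexicographic order is the colex order of $P$. For $u\ne v$, let $\ell(u,v)$ be the length of the longest common prefix of $s(u)$ and $s(v)$. Then $h_i=\ell(p_{i-1},p_i)$.

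We recurse on the number $e=n-1$ of edges. The case $e=0$ is trivial.

**Sample.** Let $\rho$ be a most frequent residue modulo 3 among the depths of the non-root nodes. Let $Q$ consist of the root and all nodes whose depth is not congruent to $\rho$. Then $Q$ has at most $2e/3$ non-root nodes and is closed under $\pi^3$. For any $v$, at most one of $v,\pi v,\pi^2v$ lies outside $Q$. Hence

$$\text{for all }u,v\text{ there is a }k\in\{0,1,2\}\text{ with }\pi^ku,\ \pi^kv\in Q.\tag{$*$}$$

**Recursion.** Radix sort the triples $\lambda(v)\lambda(\pi v)\lambda(\pi^2v)$ of the non-root nodes $v\in Q$. Make $Q$ a tree by giving each such $v$ the parent $\pi^3v$ and, as its label, the rank of its triple among the distinct triples.

The sequence of $v$ in the new tree is $s(v)$ cut into triples and renamed in an order-preserving way, with $\bot\bot\bot$ becoming $\bot$. These sequences are distinct, so the new tree is a trie. It uses fewer than $|Q|$ letters.

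The recursive call sorts $Q$ and returns $\lfloor \ell(u,v)/3\rfloor$ for consecutive $u,v\in Q$. In a sorted list, the common prefix length of two entries is the minimum over the consecutive pairs between them. So, after linear preprocessing, one range minimum query gives $\lfloor \ell(u,v)/3\rfloor$ for any distinct $u,v\in Q$.

**Order.** Every node $v\notin Q$ has its parent in $Q$. Radix sort these nodes by the pair $(\lambda(v),\ \text{rank of }\pi v\text{ in }Q)$, and merge the result with the sorted list of $Q$. To compare $u$ and $v$ in constant time, take $k$ from $(*)$. Compare their first $k$ symbols, and then the ranks of $\pi^ku$ and $\pi^kv$.

**Lengths.** Let $u,v$ be consecutive in the merged list, and take $k$ from $(*)$. If $s(u)$ and $s(v)$ differ within their first $k$ symbols, we read off $\ell(u,v)$. Otherwise $\pi^ku\neq\pi^kv$, and one range minimum query gives

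$$d=k+3\left\lfloor \ell(\pi^ku,\pi^kv)/3\right\rfloor,\qquad\text{where}\quad d\le \ell(u,v)\le d+2 .$$

Since $d\le\ell(u,v)\le\min(|u|,|v|)$, the nodes $\pi^du$ and $\pi^dv$ are the ancestors of $u$ and $v$ at depths $|u|-d$ and $|v|-d$. Lemma 4, with depths as weights, finds them for all consecutive pairs at once. Comparing the first two symbols of $s(\pi^du)$ and $s(\pi^dv)$ then determines $\ell(u,v)$.

**Cost.** Apart from its recursive call, each call takes time and space linear in its number of nodes plus its alphabet size. The alphabet size is $O(n)$ in the first call and less than the number of nodes in every later call. Each recursive call has at most two thirds as many edges as its caller, so the total is $O(n)$. ∎

## 6. Faster queries, and why successor search appears

Lemma 2 allows any successor structure in place of binary search.

**Corollary 5.** *Theorem 1 holds with query time $O(\log\log\sigma)$.*

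*Proof.* Fischer and Gawrychowski [6, Section 2.5 of the arXiv version] show the following. For $k$ sorted keys from a universe of size $u$, a linear-space structure answering predecessor queries in $O(\log\log u)$ worst-case time can be built deterministically in $O(k)$ time.

Build one for each nonempty bucket $t$. Store $\mathit{key}[j]$ in it as the pair $(\mathit{key}[j]-t\sigma,\ j-\mathit{start}[t])$, read as a two-digit number in base $\sigma$. The universe has size $\sigma^2$, and the total construction time and space are $O(m)$.

One predecessor query now gives the index of the largest key below $x$ in bucket $t$. The index required by Lemma 2 is the next one, or $\mathit{start}[t]$ if the bucket has no key below $x$. ∎

Conversely, DAWG transitions can express arbitrary successor queries. Fix a letter $c$, choose a set $J_a\subseteq\{0,\dots,k\}$ for every other letter $a$, and let

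$$P=\{c^i: 0\le i\le k\}\ \cup\ \{c^ja: a\ne c,\ j\in J_a\}.$$

Only $c$ can precede a nonempty string of $F$, so the states are exactly the members of $P$. Therefore $\delta(c^i,a)=c^ja$, where $j$ is the least element of $J_a$ with $j\ge i$, and the edge is absent if there is no such element.

Taking every $J_a=\{k\}$ gives Inenaga's lower-bound example [7]. The trie has $n=k+\sigma$ nodes and its DAWG has at least $(k+1)(\sigma-1)$ edges, which is $\Omega(\sigma n)$ for $2\le\sigma\le n/2$.

## References

1. D. Belazzougui, F. Cunial, J. Kärkkäinen, V. Mäkinen. Linear-time string indexing and analysis in small space. *ACM Trans. Algorithms* 16(2), 2020. arXiv:1609.06378.
2. D. Belazzougui, G. Navarro. Alphabet-independent compressed text indexing. *ACM Trans. Algorithms* 10(4), 2014.
3. M. A. Bender, M. Farach-Colton. The LCA problem revisited. *LATIN* 2000.
4. A. Blumer, J. Blumer, D. Haussler, A. Ehrenfeucht, M. T. Chen, J. Seiferas. The smallest automaton recognizing the subwords of a text. *Theoret. Comput. Sci.* 40, 1985.
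5. P. Ferragina, F. Luccio, G. Manzini, S. Muthukrishnan. Compressing and indexing labeled trees, with applications. *J. ACM* 57(1), 2009.
6. J. Fischer, P. Gawrychowski. Alphabet-dependent string searching with wexponential search trees. *CPM* 2015. arXiv:1302.3347.
7. S. Inenaga. Towards a complete perspective on labeled tree indexing: new size bounds, efficient constructions, and beyond. *J. Information Processing* 29, 2021. arXiv:1904.04513.
8. J. Kärkkäinen, P. Sanders, S. Burkhardt. Linear work suffix array construction. *J. ACM* 53(6), 2006.
9. D. Kimura, H. Kashima. Fast computation of subpath kernel for trees. *ICML* 2012. arXiv:1206.4642.
10. M. G. Maaß. Computing suffix links for suffix trees and arrays. *Inform. Process. Lett.* 101(6), 2007.
11. M. Mohri, P. Moreno, E. Weinstein. General suffix automaton construction algorithm and space bounds. *Theoret. Comput. Sci.* 410(37), 2009.
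12. T. Shibuya. Constructing the suffix tree of a tree with a large alphabet. *IEICE Trans. Fundamentals* E86-A(5), 2003.
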